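# Sharp time step restrictions for the domain-of-dependence stabilization on cut-cell meshes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Petri, Birke, Engwer, and Ranocha proved that the domain-of-dependence (DoD) stabilization of one-dimensional advection is fully discretely stable for a time step independent of the small cut cell. We determine this time step. In one dimension, we compute the norm of the spatial operator up to a factor of 12 for every polynomial degree $p$, all cell sizes, and all penalty parameters. For the best parameter and the worst cut, the norm is asymptotic to $(8/\pi)\,a p^4/(h\log^2p)$, where $a$ is the speed and $h$ the background cell size. Hence no parameter recovers the background order $ap^2/h$. We then prove fully discrete stability of the two-dimensional scheme for all degrees, uniformly in the position and angle of the wall, with the same sharp order in $p$. Finally, we replace extrapolation by a local projection. The corrected scheme attains the background order for symmetric hyperbolic systems on Lipschitz domains in any dimension, with no assumption on the cut cells. Both multidimensional schemes converge with order $p+1/2$.

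**Key words.** cut-cell meshes, discontinuous Galerkin methods, domain-of-dependence stabilization, CFL condition, inverse inequalities, Runge-Kutta methods

## 1 Introduction

Cutting a domain out of a Cartesian grid produces cells of arbitrarily small size, and these dictate the time step of an explicit discontinuous Galerkin (DG) method. Remedies include ghost penalties [9, 10], state redistribution [11, 12, 13], and the domain-of-dependence (DoD) stabilization [2]. The last of these extends the polynomial of the inflow neighbor across a small cell and passes part of the flux directly to the outflow neighbor.

Semidiscrete energy stability of DoD schemes is known for scalar conservation laws in 1D [3], and for advection [4] and acoustics [7] in 2D. Summation-by-parts properties are shown in [8]. Less is known about the fully discrete schemes. In 2D, stability and convergence were proved for piecewise constants [5], while for higher degrees there is a consistency result [6].

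The closest earlier work is that of Petri, Birke, Engwer, and Ranocha [1]. They bound the spatial operator $L$ in 1D by $\|L\|\le C(p)\,a/h$, independently of the cut. Their proof passes through constants of size $p^{3p}$. They optimize the penalty parameter numerically, leave its proper choice open, and treat two dimensions by experiments.

This article gives matching upper and lower bounds, proves the two-dimensional case, and removes the loss in $p$ by modifying the scheme. Table 1 summarizes the results.

*Table 1: Size of $h\|L\|/a$ for the worst cut. The background scheme has order $p^2$.*

| Scheme | Setting | Earlier result | This article |
|---|---|---|---|
| DoD, $\eta=1-\alpha$ | 1D advection | finite [1] | $\asymp(7+4\sqrt3)^p$ |
| DoD, best $\eta$ | 1D advection | finite [1] | $\sim\frac8\pi\,p^4/\log^2p$ |
| DoD, best $\eta$ | 2D ramp or channel | stability for $p=0$ [5] | $\asymp p^4/\log^2p$ |
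| corrected DoD | systems, any dimension | new scheme | order $p^2$ |

Our correction builds on known ideas. Projections onto overlapping patches are used in [9, 11, 12, 13]. For elliptic problems, the exponential cost of extrapolation and ways around it are studied in [14, 15]. In particular, Burman, Hansbo, Larson, and Larsson [15] combine a patch projection with inverse estimates on inward segments to obtain a Nitsche penalty of order $p^2/h$. Section 6 uses the same two ingredients. What makes them applicable here is a reformulation of DoD that is energy stable for every linear reconstruction.

Section 2 introduces the schemes and states the main results. Section 3 collects polynomial inequalities, and Section 4 contains the reformulation. The main results are proved in Section 5, and the correction is analyzed in Section 6. Four technical proofs are given in the appendix.

## 2 Preliminaries

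### 2.1 Problem setting

We consider
$$\partial_tu+Au=0,\qquad A=\sum_{j=1}^dA_j\partial_j,$$
in $\Omega\subset\mathbb R^d$, with constant symmetric $m\times m$ matrices $A_j$. For a unit vector $n$, let $A_n=\sum_jn_jA_j$, let $\sigma=\|A_n\|_2$, and let $a=\max_n\sigma>0$. Advection is the case $m=1$, $A=\beta\cdot\nabla$, where $\sigma=|\beta\cdot n|$. We use three settings.

**(I) Interval.** The equation is advection with $\beta=a$ and periodic boundary conditions. There are $N\ge3$ cells $E_i=(x_{i-1},x_i)$ of arbitrary lengths $h_i$. The *model mesh* of [1] has $h_c=\alpha h$ and $h_{c+1}=(1-\alpha)h$ with $0<\alpha\le1/2$, and $h_i=h$ otherwise.

**(II) Ramp or channel** [1, 4]. The equation is advection with $\beta=a(\cos\gamma,\sin\gamma)$, $0<\gamma\le\pi/4$. The domain is the part of a rectangle of grid squares that lies above one wall, or between two walls at distance at least $3h$. The walls are parallel to $\beta$. We assume that no triangular cell has its inflow face on $\partial\Omega$, so that the stabilization is defined.

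**(III) General domain.** The system is arbitrary, and $\Omega$ is a bounded Lipschitz domain.

In (II) and (III), the cells are the nonempty sets $E=Q\cap\Omega$, where $Q$ runs through the open cubes of a Cartesian grid of width $h$. We call $E$ a *cut cell* if $\overline Q\not\subset\Omega$. Each cell has finite perimeter. If it is not piecewise smooth, $\partial E$ means its reduced boundary [23].

We write $(\cdot,\cdot)_G$ and $\|\cdot\|_G$ for the inner product and norm of $L^2(G)$ and omit $G=\Omega$. The notation $f\asymp g$ means that $f/g$ lies between two positive absolute constants, and $f\sim g$ means $f/g\to1$ as $p\to\infty$.

### 2.2 Unstabilized scheme

Let $\mathcal P^p$ be the polynomials of total degree at most $p$, and let $\mathcal V_h^p$ be the space of functions whose components lie in $\mathcal P^p$ on each cell. On $\partial E$, with outer normal $n$, put
$$B=\tfrac12(S-A_n).$$
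On interior faces, $S=|A_n|$, which gives the upwind flux. On $\partial\Omega$, $S$ is a given matrix field with $S+S^T\ge0$ and $\|S\|_2\le\sigma$, and the boundary condition is $Bu=0$. For advection we take $S=|\beta\cdot n|$, which prescribes zero inflow. For acoustics, a skew-symmetric $S$ describes a reflecting wall. In all cases $\|B\|_2\le\sigma$.

Let $u^{\rm ex}$ be the trace from the neighboring cell, with $u^{\rm ex}=0$ on $\partial\Omega$. The DG form is
$$a_h(u,v)=\sum_E\Big(a_E(u,v)-\int_{\partial E}Bu^{\rm ex}\cdot v\Big),\qquad a_E(u,v)=(Au,v)_E+\int_{\partial E}Bu\cdot v .$$
Write $[u]=u-u^{\rm ex}$ and let $F$ run through the interior faces. Integration by parts gives
$$a_E(u,u)=\frac12\int_{\partial E}Su\cdot u\ge0,\qquad a_h(u,u)=\frac12\sum_F\int_F|A_n|[u]\cdot[u]+\frac12\int_{\partial\Omega}Su\cdot u\ge0. \tag{2.1}$$

### 2.3 DoD stabilization

Each cell has a weight $\eta_E\in[0,1]$ and is called *stabilized* if $\eta_E>0$. In (I), any set of pairwise nonadjacent cells may be stabilized. In (II), only triangles are stabilized, as in [4]. Two triangles never share a face (see Section 5.3).

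A stabilized cell $E$ thus has one inflow face $e_{\rm in}$, one outflow face $e_{\rm out}$, and an unstabilized inflow neighbor $E_{\rm in}$. Let $\hat u$ be the polynomial $u|_{E_{\rm in}}$, evaluated on $E$. The DoD term of [1, 3, 4] is
$$J_h(u,v)=\sum_E\eta_E\Big(\int_{e_{\rm out}}\sigma\,(\hat u-u)[v]+\big(\hat u-u,\,A(\hat v-v)\big)_E\Big).$$
The scheme is $\partial_tu=Lu$, where $(Lu,v)=-a_h(u,v)-J_h(u,v)$ for all $v\in\mathcal V_h^p$. On the model mesh only $E_c$ is stabilized, and [1] uses the weight
$$\eta_\lambda(\alpha)=1-\min\{1,\alpha/\lambda\},\qquad\lambda>0.$$

Integrals are exact unless stated otherwise. In 1D this is the same as Gauss-Legendre collocation. We also treat Gauss-Lobatto-Legendre (GLL) collocation in 1D for $p\ge1$. There, the inner product and the operator norm are those of the GLL mass matrix $M$.

### 2.4 Achieving fully discrete stability

An explicit Runge-Kutta (RK) method gives $u^{k+1}=R(\Delta tL)u^k$ with a nonconstant polynomial $R$. Call $L$ *semibounded* if $(Lu,u)\le0$ for all $u$. For certain methods there is a constant $c_R>0$ such that
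$$L\text{ semibounded},\quad\Delta t\|L\|\le c_R\quad\Longrightarrow\quad\|R(\Delta tL)\|\le1. \tag{2.2}$$
This holds for three-stage third-order methods with $c_R=1$ [16], for SSPRK(10,4) [17], and for $r$-stage methods of linear order $r\equiv3\pmod4$ [18]. A condition of this form is also necessary.

**Lemma 2.1.** *For each nonconstant polynomial $R$ and each $\Gamma\ge1$, there is a constant $C$ such that $\|R(\Delta tL)\|\le\Gamma$ implies $\Delta t\|L\|\le C$ for every semibounded $L$.*

The proof is in Appendix A.1. All operators in this article are semibounded by Lemma 4.1. For a fixed method satisfying (2.2), the largest time step that guarantees $\|u^{k+1}\|\le\|u^k\|$ therefore lies between two constant multiples of $1/\|L\|$.

To state the main results, let $P_k$ be the Legendre polynomials and define
$$\kappa_p(\alpha)=\sum_{k=0}^p(2k+1)P_k(1+2\alpha)^2,\qquad\lambda_p=\Big(\frac{\log p}{2p}\Big)^2 .$$

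**Theorem 2.2.** *In setting (I), let*
$$\mu_i=\frac{(1-\eta_i)(p+1)^2}{h_i},\qquad\nu_i=\frac{\eta_i}{h_{i-1}}\,\kappa_p\Big(\frac{h_i}{h_{i-1}}\Big),\qquad\Theta=\max_i\max\{\mu_i,\nu_i\}.$$
*Then, for every $p\ge0$,*
$$\tfrac12\,a\Theta\le\|L\|\le6\,a\Theta .$$
*For GLL collocation, the same holds with $\frac16$ in place of $\frac12$.*

**Theorem 2.3.** *Let $L(\alpha,\eta)$ be the operator on the model mesh, with exact integration or GLL collocation.*

*(a) The standard weight gives $\sup_\alpha\|L(\alpha,1-\alpha)\|\asymp(7+4\sqrt3)^p\,a/h$.*

*(b) The weight $\eta_{\lambda_p}$ is asymptotically optimal among all weights:*
$$\sup_\alpha\inf_{\eta\in[0,1]}\|L(\alpha,\eta)\|\ \sim\ \sup_\alpha\|L(\alpha,\eta_{\lambda_p}(\alpha))\|\ \sim\ \frac8\pi\,\frac{p^4}{\log^2p}\,\frac ah .$$

*(c) If $\lambda_p^*$ minimizes $\sup_\alpha\|L(\alpha,\eta_\lambda(\alpha))\|$ over $\lambda$, then $\lambda_p^*\sim\lambda_p$.*

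**Theorem 2.4.** *In setting (II), let $s_Eh$ be the length of the longer leg of a triangular cell $E$.*

*(a) For all degrees, weights, angles, and wall positions,*
$$\|L\|\le30\,\frac{a(p+1)^2}{h}\,\Theta_2,\qquad\Theta_2=\max\Big\{1,\ \max_E\frac{1-\eta_E}{s_E},\ \max_E\eta_Es_E\kappa_p(s_E)\Big\},$$
*where $E$ runs through the triangles. If $\eta_E=\eta_\lambda(s_E)$ with $0<\lambda\le1$, then $\Theta_2\le\max\{1/\lambda,\lambda\kappa_p(\lambda)\}$, independently of the geometry.*

*(b) There are absolute constants $c,C>0$ such that the following holds for $p\ge2$. The choice $\lambda=\lambda_p/4$ gives $\|L\|\le Cap^4/(h\log^2p)$. Conversely, there is an $s=s(p)\in(0,1)$ such that $\|L\|\ge c\,ap^4/(h\log^2p)$ for every angle and all weights, whenever the lower wall cuts off a triangle with $s_E=s$.*

## 3 Polynomial and quadrature properties

The estimates in this section are stated for $q\in\mathcal P^p$. They apply to vector-valued polynomials componentwise. Let $N_p$ be the norm of the bilinear form $\int_0^1u'v+u(0)v(0)$ on $\mathcal P^p\subset L^2(0,1)$.

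**Lemma 3.1.** *On an interval $I$ of length $\ell$,*
$$\max_{\overline I}q^2\le\frac{(p+1)^2}{\ell}\|q\|_I^2,\qquad\|q'\|_I\le\frac{(p+1)^2}{\ell}\|q\|_I .$$
*The first bound is attained at either endpoint by some $q\ne0$. Moreover, $N_p\le(p+1)^2$ and $N_p\sim2p^2/\pi$.*

*Proof.* Take $I=(0,1)$ and the orthonormal basis $\phi_k(x)=c_kP_k(2x-1)$, where $c_k=\sqrt{2k+1}$. Then $\sum_kc_k^2=(p+1)^2$ and $|\phi_k|\le c_k$, with equality at the endpoints. Cauchy-Schwarz gives the first bound and its sharpness.

The number $\int\phi_k'\phi_j$ equals $2c_jc_k$ if $k-j$ is positive and odd, and it vanishes otherwise. The squared Frobenius norm of differentiation is therefore $4\big(\sum_{j\text{ even}}c_j^2\big)\big(\sum_{k\text{ odd}}c_k^2\big)\le(p+1)^4$. The form defining $N_p$ has the matrix
$$G_{jk}=c_jc_k\quad(k\ge j),\qquad G_{jk}=(-1)^{j+k}c_jc_k\quad(k<j), \tag{3.1}$$
whose Frobenius norm is $(p+1)^2$. The asymptotic formula is proved in Appendix A.2. ∎

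The next lemma shows that $\kappa_p$ controls every extrapolation term of the scheme.

**Lemma 3.2.** *Let $I=(-\ell,0)$, $E=(0,\alpha\ell)$, and $\kappa=\kappa_p(\alpha)/\ell$. Then*
$$\max_{\overline E}|q|\le\sqrt\kappa\,\|q\|_I,\qquad\int_E|q'|\le\sqrt\kappa\,\|q\|_I,\qquad\|q'\|_E\le\kappa\|q\|_I .$$
*The first bound is attained at $x=\alpha\ell$ by some $q\neq0$.*

*Proof.* Let $\ell=1$ and write $q=\sum_kq_k\phi_k$ in the basis $\phi_k(x)=c_kP_k(1+2x)$, which is orthonormal on $I$. All zeros $z_j$ of $\phi_k$ lie in $I$. Hence $\phi_k>0$ for $x\ge0$, and there
$$0\le\frac{\phi_k'(x)}{\phi_k(x)}=\sum_j\frac1{x-z_j}\le\frac{\phi_k'(0)}{\phi_k(0)}=k(k+1)\le\kappa_p(0)\le\kappa .$$
Consequently, each of $\max_{\overline E}|q|$, $\int_E|q'|$, and $\kappa^{-1}\max_{\overline E}|q'|$ is at most
$$\sum_k|q_k|\phi_k(\alpha)\le\sqrt\kappa\,\|q\|_I .$$
The third claim follows from $\|q'\|_E^2\le\max_{\overline E}|q'|\int_E|q'|$. Equality in the first holds for $q_k=\phi_k(\alpha)$. ∎

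**Lemma 3.3.** *For $0\le\theta\le2$, we have $P_k(\cosh\theta)\asymp e^{k\theta}(1+k\theta)^{-1/2}$. For $0<\alpha\le1$ and $\theta=2\operatorname{arsinh}\sqrt\alpha$, so that $\cosh\theta=1+2\alpha$,*
$$\kappa_p(\alpha)\asymp\Big(\frac{(p+1)\,e^{p\theta}}{1+p\theta}\Big)^2 .$$

The proof is in Appendix A.3. In higher dimensions we need two directional estimates. The trace constant $(p+1)(p+d)$ in the first is the one known for simplices [20].

**Lemma 3.4.** *Let $E\subset\mathbb R^d$ be bounded, open, and convex. Suppose $\overline E$ contains a segment of length $\ell$ parallel to the unit vector $\omega$. With $D=(p+1)(p+d)$,*
$$\|\partial_\omega q\|_E\le\frac{2D}\ell\|q\|_E,\qquad\int_{\partial E}|\omega\cdot n|\,q^2\le\frac{2D}\ell\|q\|_E^2 .$$

*Proof.* Let $\psi_0,\dots,\psi_p$ be the orthonormal polynomials for the weight $r^{d-1}$ on $(0,1)$. In this basis, the matrix $H$ of $r\partial_r$ is upper triangular with $H_{kk}=k$. Integration by parts gives $H_{jk}+H_{kj}=\psi_j(1)\psi_k(1)-d\,\delta_{jk}$. Thus $\psi_k(1)^2=2k+d$, these numbers sum to $D$, and $|H_{jk}|\le|\psi_j(1)\psi_k(1)|$. For univariate $f\in\mathcal P^p$, it follows that
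$$f(1)^2\le D\int_0^1f^2r^{d-1}dr,\qquad\int_0^1(rf')^2r^{d-1}dr\le D^2\int_0^1f^2r^{d-1}dr, \tag{3.2}$$
and the first inequality is sharp.

For $y\in\overline E$, we have $(x-y)\cdot n\ge0$ on $\partial E$ and
$$\int_Eg=\int_{\partial E}(x-y)\cdot n\int_0^1g\big(y+r(x-y)\big)\,r^{d-1}dr\,ds(x).$$
Applying (3.2) on each ray gives
$$\int_{\partial E}(x-y)\cdot n\,q^2\le D\|q\|_E^2,\qquad\|(x-y)\cdot\nabla q\|_E\le D\|q\|_E .$$
Use this for both endpoints $y,z$ of the segment, and write $\ell\omega=(x-y)-(x-z)$. ∎

**Lemma 3.5.** *Let $E$ be a cell, $K\supset E$, and $\omega$ a unit vector. Suppose every line parallel to $\omega$ that meets $E$ does so in an interval, and this interval lies in a segment of length at least $h$ contained in $K$. Then*
$$\|\partial_\omega q\|_E\le\frac{(p+1)^2}h\|q\|_K,\qquad\int_{\partial E}|\omega\cdot n|\,q^2\le\frac{2(p+1)^2}h\|q\|_K^2 .$$

*Proof.* Apply Lemma 3.1 on each segment and integrate over $\omega^\perp$. By slicing [23, Section 3.11], the boundary integral is the integral over $\omega^\perp$ of the sum of $q^2$ at the two endpoints of the interval. ∎

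Finally, GLL quadrature is exact up to degree $2p-1$, so in 1D it leaves $a_h+J_h$ unchanged. It satisfies $\|v\|^2\le\|v\|_M^2\le3\|v\|^2$ [21, (5.3.2)], and $\|v\|_M=\|v\|$ on $\mathcal V_h^{p-1}$. The norm of $L$ is the norm of its bilinear form. Writing $L^{(p)}$ for the exactly integrated operator of degree $p$, we get
$$\max\big\{\tfrac13\|L^{(p)}\|,\ \|L^{(p-1)}\|\big\}\le\|L^{(p)}_{\rm GLL}\|_M\le\|L^{(p)}\|. \tag{3.3}$$

## 4 Preparation of the proof

We embed DoD in a family of schemes that is defined in all three settings. For each stabilized cell $E$, let $u\mapsto\hat u|_E$ be any linear map from $\mathcal V_h^p$ to $(\mathcal P^p)^m$, called a *reconstruction*. On the other cells let $\hat u=u$. Define, cell by cell,
$$\delta u=\hat u-u,\qquad\bar u=(1-\eta_E)u+\eta_E\hat u,$$
and set
$$b(u,v)=a_h(\bar u,\bar v)+\sum_E\eta_E(1-\eta_E)\,a_E(\delta u,\delta v)+\sum_E\eta_E\big((\delta u,A\hat v)_E-(A\hat u,\delta v)_E\big). \tag{4.1}$$

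**Lemma 4.1.** *For every reconstruction, $b(u,u)\ge a_h(\bar u,\bar u)\ge0$. Moreover, $b=\sum_Eb_E$ with*
$$b_E(u,v)=(A\bar u,v)_E+\eta_E(\delta u,A\hat v)_E+\int_{\partial E}\big((1-\eta_E)Bu\cdot v+\eta_EB\hat u\cdot\hat v-B\bar u^{\rm ex}\cdot\bar v\big). \tag{4.2}$$
*In settings (I) and (II), with $\hat u$ as in Section 2.3, we have $b=a_h+J_h$ and*
$$b_E(u,v)=(A\bar u,v)_E+\eta_E(\delta u,A\hat v)_E+(1-\eta_E)\int_{\partial E}B(u-\bar u^{\rm ex})\,v. \tag{4.3}$$

*Proof.* The last sum in (4.1) is skew-symmetric, so (2.1) gives the first claim. By bilinearity,
$$a_E(\bar u,\bar v)+\eta_E(1-\eta_E)a_E(\delta u,\delta v)=(1-\eta_E)a_E(u,v)+\eta_Ea_E(\hat u,\hat v).$$
Together with $(A\hat u,\hat v)_E-(A\hat u,\delta v)_E=(A\hat u,v)_E$, this yields (4.2).

For advection, $B=\sigma$ on inflow faces and $B=0$ elsewhere. On the inflow face of a stabilized cell, $\bar u^{\rm ex}=u^{\rm ex}=\hat u$. This turns (4.2) into (4.3). Subtracting $a_h$, we find
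$$b(u,v)-a_h(u,v)=\sum_E\eta_E\Big((A\delta u,v)_E+(\delta u,A\hat v)_E+\int_{e_{\rm in}}\sigma\,\delta u\,v-\int_{e_{\rm out}}\sigma\,\delta u\,v^{\rm ex}\Big).$$
Integrating the first term by parts gives $J_h(u,v)$. ∎

From now on $L$ is defined by $(Lu,v)=-b(u,v)$. Let $\Lambda_E$ be the smallest number such that
$$\|Aq\|_E\le\Lambda_E\|q\|_E,\qquad\int_{\partial E}\sigma|q|^2\le\Lambda_E\|q\|_E^2\qquad\text{for all }q\in(\mathcal P^p)^m .$$

**Lemma 4.2.** *Assign a patch $K_E\supset E$ to each stabilized cell, and assume:*

- **(H1)** *$(1-\eta_E)\Lambda_E\le\Lambda_0$ for every cell.*
- **(H2)** *$\|Aq\|_E\le\Lambda_1\|q\|_{K_E}$ and $\int_{\partial E}\sigma|q|^2\le\Lambda_1\|q\|_{K_E}^2$ for every stabilized cell and all $q\in(\mathcal P^p)^m$.*
- **(H3)** *$\sum_E\eta_E\|\hat u\|_{K_E}^2\le X^2\|u\|^2$ for all $u\in\mathcal V_h^p$, where the polynomial $\hat u|_E$ is evaluated on $K_E$.*

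*Then $\|L\|\le3\Lambda_0+(2X+3X^2)\Lambda_1$.*

*Proof.* Let $\|u\|=\|v\|=1$ and sum (4.2) over all cells. By Cauchy-Schwarz, the first volume term contributes at most $\Lambda_0+\Lambda_1X$. The second contributes at most $\Lambda_1X(1+X)$. For the boundary terms, put
$$t(u)^2=\sum_E\int_{\partial E}\sigma\big((1-\eta_E)|u|^2+\eta_E|\hat u|^2\big)\le\Lambda_0+\Lambda_1X^2 .$$
The first two boundary terms together contribute at most $t(u)t(v)$. So does the third, because $|\bar u|^2\le(1-\eta_E)|u|^2+\eta_E|\hat u|^2$ and each exterior trace is the interior trace of a neighbor. Adding the four contributions proves the claim. ∎

The lower bounds come from the dissipation of functions supported in one cell.

**Lemma 4.3.** *Consider the DoD scheme in setting (I) or (II). Let $u$ be supported in a cell $E$ with inflow boundary $\partial_-E$. Then*
$$\|L\|\,\|u\|^2\ge b(u,u)\ge\frac{1-\eta_E}2\int_{\partial_-E}\sigma u^2+\sum_{E':\,E'_{\rm in}=E}\frac{\eta_{E'}}2\int_{e'_{\rm out}}\sigma\hat u^2 .$$

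*Proof.* The inflow and outflow neighbors of a stabilized cell are distinct, so $\bar u^{\rm ex}=0$ on $\partial_-E$. In (4.3), only $E$ and the stabilized cells $E'$ with $E'_{\rm in}=E$ contribute:
$$b_E(u,u)=\frac{1-\eta_E}2\int_{\partial E}\sigma u^2,\qquad b_{E'}(u,u)=\frac{\eta_{E'}}2\Big(\int_{e'_{\rm out}}\sigma\hat u^2-\int_{e'_{\rm in}}\sigma\hat u^2\Big).$$
If such an $E'$ exists, then $\eta_E=0$ and $e'_{\rm in}$ is an outflow face of $E$. The negative term is therefore absorbed by $b_E(u,u)$. ∎

## 5 Proof of the main results

We normalize $a=1$ throughout this section.

### 5.1 Proof of Theorem 2.2

Let $u_i=u|_{E_i}$, $U_i=\|u\|_{E_i}$, and $V_i=\|v\|_{E_i}$. Formula (4.3) reads
$$b_{E_i}(u,v)=(1-\eta_i)\big(a_{E_i}(u,v)-\bar u_{i-1}(x_{i-1})\,v_i(x_{i-1})\big)+\eta_i\int_{E_i}\big(\hat u'v-u\hat v'+\hat u\hat v'\big).$$
Lemmas 3.1 and 3.2 give
$$|a_{E_i}(u,v)|\le\frac{N_p}{h_i}U_iV_i,\qquad(1-\eta_i)|v_i(x_{i-1})|\le\sqrt{\mu_i}\,V_i,$$
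$$|\bar u_{i-1}(x_{i-1})|\le\sqrt{\mu_{i-1}}\,U_{i-1}+\sqrt{\nu_{i-1}}\,U_{i-2}.$$
For the integral we use Lemma 3.2, estimating its last term by $\max|\hat u|\int|\hat v'|$:
$$\eta_i\Big|\int_{E_i}\big(\hat u'v-u\hat v'+\hat u\hat v'\big)\Big|\le\nu_i\,(U_{i-1}V_i+U_iV_{i-1}+U_{i-1}V_{i-1}).$$
Summation over $i$ and Cauchy-Schwarz yield
$$\|L\|\le\max_i\frac{(1-\eta_i)N_p}{h_i}+\max_i\sqrt{\mu_i\mu_{i-1}}+\max_i\sqrt{\mu_i\nu_{i-1}}+3\max_i\nu_i\le6\Theta. \tag{5.1}$$

For the lower bound, apply Lemma 4.3 twice. The extremal polynomial of Lemma 3.1 on $E_i$ gives $\|L\|\ge\mu_i/2$. The extremal polynomial of Lemma 3.2 on $E_{i-1}$ gives $\|L\|\ge\nu_i/2$. The GLL statement follows from (3.3). ∎

### 5.2 Proof of Theorem 2.3

Let $h=1$. For $i\ne c$ we have $\mu_i\le2(p+1)^2$ and $\nu_i=0$, while
$$\mu_c=(1-\eta)(p+1)^2/\alpha,\qquad\nu_c=\eta\,\kappa_p(\alpha).$$
If $u$ and $v$ are supported in $E_c$, then $b(u,v)=(1-\eta)a_{E_c}(u,v)$. Together with Theorem 2.2, this shows
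$$\|L(\alpha,\eta)\|\ge\max\big\{(1-\eta)N_p/\alpha,\ \eta\,\kappa_p(\alpha)/2\big\}. \tag{5.2}$$

*(a)* The function $\kappa_p$ is nondecreasing, and $\kappa_p(0)=(p+1)^2$. For $\eta=1-\alpha$ we therefore have $\sup_\alpha\Theta\asymp\kappa_p(1/2)$. Apply Lemma 3.3 with $\cosh\theta=2$, that is, $e^{2\theta}=7+4\sqrt3$.

*(b)* By Lemma 3.1, $N_p/\lambda_p\sim(8/\pi)\,p^4/\log^2p$.

For the upper bound, let $\eta=\eta_{\lambda_p}(\alpha)$. Then $(1-\eta)/\alpha\le1/\lambda_p$, so $\mu_c=O(p^4/\log^2p)$. Also, $\nu_c=0$ unless $\alpha=t^2\lambda_p$ with $0<t<1$. In that case $p\theta\le t\log p$. Since $e^x/(1+x)$ increases for $x\ge0$, Lemma 3.3 gives
$$\nu_c\le Cp^2\,\frac{(1-t)\,p^{2t}}{(1+t\log p)^2}.$$
For $t\le1/2$ this is $O(p^3)$. For $t\ge1/2$ it is $O(p^4/\log^3p)$, because $(1-t)p^{2t}\le p^2/\log p$. Hence the last three terms in (5.1) are $o(p^4/\log^2p)$, uniformly in $\alpha$. The first term is at most $N_p/\lambda_p$.

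For the lower bound, fix $\tau>0$ and take $\alpha_\tau=(1+\tau)^2\lambda_p$. Then $p\theta=(1+\tau)\log p+o(1)$, so
$$\kappa_p(\alpha_\tau)\ge c_\tau\,p^{4+2\tau}/\log^2p \tag{5.3}$$
for large $p$. If $\eta\ge p^{-\tau}$, the second entry in (5.2) exceeds $N_p/\lambda_p$ for large $p$. Otherwise the first entry is at least $(1-p^{-\tau})(1+\tau)^{-2}N_p/\lambda_p$. Let $p\to\infty$ and then $\tau\to0$.

*(c)* Fix $\tau>0$. If $\lambda\le\lambda_p/(1+\tau)$, then (5.2) at $\alpha=\lambda$ gives $\|L\|\ge(1+\tau)N_p/\lambda_p$. If $\lambda\ge(1+\tau)^3\lambda_p$, then $\eta_\lambda(\alpha_\tau)\ge\tau/(1+\tau)$, and (5.2) and (5.3) give a norm of larger order than $N_p/\lambda_p$. By (b), neither case contains a minimizer for large $p$.

By (3.3), the upper bounds carry over to GLL collocation, and (5.2) holds there with $p-1$ in place of $p$. This affects none of the conclusions. ∎

**Remark 5.1.** The limits in Theorem 2.3 are approached slowly. For the Gauss-Legendre optima computed in [1, Table 2], $p^2\lambda_p^*$ grows from $1.8$ at $p=2$ to $6.1$ at $p=11$, whereas $p^2\lambda_p\approx1.4$ at $p=11$. For a given degree, one can instead minimize the explicit quantity $\sup_\alpha\Theta$. By Theorem 2.2, the resulting norm is within a factor of 12 of the optimum.

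### 5.3 Proof of Theorem 2.4

*Geometry.* Two adjacent grid squares meet at most one wall. Let $E$ be a triangle. Place the origin at its right angle and, at the upper wall, exchange the two axes. With the half-plane $\mathcal H=\{x/b_1-y/b_2<1\}$,
$$E=\mathcal H\cap\{x>0,\ y<0\},\qquad E_{\rm in}=\mathcal H\cap(-h,0)^2,\qquad\max\{b_1,b_2\}=s_Eh .$$
The inflow neighbor contains $(-h,0)\times(-b_2,0)$. The outflow neighbor, if present, contains $(0,b_1)\times(0,h)$. So neither is a triangle. Each cell is the inflow neighbor of at most one triangle.

*(a)* We verify the hypotheses of Lemma 4.2, with $K_E$ the union of $E$, $e_{\rm in}$, and $E_{\rm in}$.

(H1). The hypotenuse of a triangle is parallel to $\beta$ and has length at least $s_Eh$. The closure of any other cell contains a segment parallel to $\beta$ of length at least $h$. Indeed, if it contains the center of its square, take the chord through the center. Otherwise the wall joins two opposite sides of the square, and we take the wall segment. By Lemma 3.4, $\Lambda_0=4(p+1)^2\Theta_2/h$ is admissible.

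(H2). A line parallel to $\beta$ through $E$ enters the convex set $K_E$ at $x=-h$ or $y=-h$. It leaves at a point with $y=0$ and $x>0$. The chord therefore has length at least $h$, and Lemma 3.5 gives $\Lambda_1=2(p+1)^2/h$.

(H3). Apply the first bound of Lemma 3.2 on each line $y=\text{const}\in(-b_2,0)$ and integrate. This gives $\|\hat u\|_E^2\le s_E\kappa_p(s_E)\|u\|_{E_{\rm in}}^2$. Hence $\eta_E\|\hat u\|_{K_E}^2\le2\Theta_2\|u\|_{E_{\rm in}}^2$, and we may take $X^2=2\Theta_2$.

Lemma 4.2 now gives the bound with the constant $24+4\sqrt2<30$. The estimate of $\Theta_2$ for $\eta_E=\eta_\lambda(s_E)$ follows from the monotonicity of $\kappa_p$.

*(b)* For $\lambda=\lambda_p/4$, Lemma 3.3 with $2p\theta\le\log p$ gives $\kappa_p(\lambda)\le Cp^3$. Thus $\Theta_2\le Cp^2/\log^2p$, which proves the upper bound.

Now let $E$ be a triangle at the lower wall, so that $b_1=sh$ and $b_2=sh\tan\gamma$. We apply Lemma 4.3 to two functions.

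First take $u=f(1-x/b_1)$ on $E$, where $f$ is extremal in the first inequality of (3.2) for $d=2$. Then $\|u\|^2=b_1b_2\int_0^1f^2r\,dr$ and $\int_{e_{\rm in}}\sigma u^2=b_2f(1)^2\cos\gamma$.

Next take $u=P_p(1+2x/h)$ on $E_{\rm in}$. Then $\|u\|^2\le|E_{\rm in}|\le2h^2\tan\gamma$. Integrating over the half of $e_{\rm out}$ with $x\ge sh/2$ gives $\int_{e_{\rm out}}\sigma\hat u^2\ge\frac{sh}2P_p(1+s)^2\sin\gamma$.

Together, these yield
$$\|L\|\ge\frac{\cos\gamma}h\max\Big\{\frac{(1-\eta_E)(p+1)(p+2)}{2s},\ \frac{\eta_E\,s\,P_p(1+s)^2}8\Big\}.$$
Choose $s=\min\{1/2,(3\log p/p)^2\}$. If $\cosh\theta=1+s$, then $p\theta\sim3\sqrt2\log p$, so Lemma 3.3 gives $sP_p(1+s)^2\ge cp^6$. Since $\cos\gamma\ge1/\sqrt2$ and $\max\{\eta_E,1-\eta_E\}\ge1/2$, the lower bound follows. ∎

**Remark 5.2.** The experiments in [1] use the weight $\eta_\lambda(\alpha_E)$, where $\alpha_E=|E|/h^2$ and $\lambda=\lambda^{45^\circ}\tan\gamma$. For a triangle, $\alpha_E=\frac12s_E^2\tan\gamma$, so $1-\eta_E\le s_E/\sqrt{2\lambda^{45^\circ}}$. Theorem 2.4(a) thus proves that this rule gives a time step independent of both the cut and the angle.

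## 6 A correction that restores the background time step

By Theorems 2.3 and 2.4, tuning the weights cannot achieve the order $p^2$, so the reconstruction has to change. A reconstruction that reads only $E_{\rm in}$ and reproduces $\mathcal P^p$ is necessarily the extrapolation. We therefore let it read the small cell as well.

### 6.1 Stability

Consider setting (III). For a cut cell $E=Q\cap\Omega$, let $K_E=3Q\cap\Omega$, where $3Q$ is the concentric cube of width $3h$. The *corrected scheme* is (4.1) with
$$\hat u|_E=\text{the }L^2(K_E)\text{-orthogonal projection of }u\text{ onto }(\mathcal P^p)^m .$$
We set $\eta_E=0$ on uncut cells. On cut cells we require, for a fixed $\rho\ge0$,
$$(1-\eta_E)\Lambda_E\le\rho\,a(p+1)^2/h. \tag{6.1}$$

Condition (6.1) can always be met, and $\Lambda_E$ is computable from local eigenvalue problems. For a convex cell, the standard weight $\eta_E=1-\alpha_E$ with $\alpha_E=|E|/h^d$ satisfies it with $\rho=2d^2$. Indeed, by Fubini's theorem such a cell has a chord of length at least $\alpha_Eh$ in every coordinate direction, so Lemma 3.4 applies.

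The scheme keeps the DG space and its mass matrix. It is conservative, since for constant $v$ the form $b(u,v)=a_h(\bar u,v)$ reduces to the flux through $\partial\Omega$.

**Theorem 6.1.** *Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain. There are constants $h_0$ and $C_\Omega$, depending only on $\Omega$, with the following property. For every symmetric system, every $p\ge0$, and every Cartesian grid with $h\le h_0$, the corrected operator is semibounded and*
$$\frac1{2\sqrt d}\,\frac{a(p+1)^2}h\le\|L\|\le(3\rho+C_\Omega)\,\frac{a(p+1)^2}h .$$

The cut cells may be arbitrarily small, thin, nonconvex, or adjacent to each other. By (2.2), the scheme is fully discretely stable for time steps of the background order $h/(a(p+1)^2)$.

*Proof.* Semiboundedness is Lemma 4.1. We check the hypotheses of Lemma 4.2.

(H1). For an uncut cube, Lemma 3.5 in the coordinate directions gives $\Lambda_E\le2da(p+1)^2/h$. With (6.1), we may take $\Lambda_0=\max\{\rho,2d\}\,a(p+1)^2/h$.

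(H2). There are $r_0>0$ and $\ell\ge1$ such that, in the ball of radius $r_0$ around any boundary point, $\Omega$ coincides with a set $\{\psi>0\}$. Here $\psi(x)=x\cdot\omega_0-g(x')$, where $\omega_0$ is a unit vector, $x'$ is the component of $x$ orthogonal to it, and $g$ is $\ell$-Lipschitz. If $E$ is a cut cell, then $\overline Q$ meets $\partial\Omega$. For $h\le r_0/(2\sqrt d)$, the cube $3Q$ therefore lies in such a ball.

Let $\omega$ be a unit vector with $|\omega-\omega_0|\le1/(4\ell)$. Then $\psi(x+t\omega)\ge\psi(x)+t/2$ for $t\ge0$. A line parallel to $\omega$ thus meets $E$ in an interval. Prolonged by $h$ in the direction $\omega$, this interval stays in $K_E$. So Lemma 3.5 applies to $\omega$.

Choose a basis $\omega_1,\dots,\omega_d$ of such vectors with $|\xi|\le C(d,\ell)\sum_j|\xi\cdot\omega_j|$ for all $\xi\in\mathbb R^d$. Apply this inequality to the gradients of the components of $q$ and to the normal $n$. Since $\|A_j\|_2\le a$ and $\sigma\le a$, we obtain (H2) with $\Lambda_1=C'(d,\ell)\,a(p+1)^2/h$.

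(H3). The projections have norm one, and each point lies in at most $3^d$ patches. Hence we may take $X^2=3^d$.

Lemma 4.2 gives the upper bound. For the lower bound, decrease $h_0$ so that some uncut cube $Q$ is disjoint from all patches. For $u$ supported in $Q$, we have $b(u,u)=\frac12\int_{\partial Q}|A_n|u\cdot u$. Some $A_j$ has an eigenvalue of modulus at least $a/\sqrt d$. Take $u$ to be the corresponding eigenvector times the extremal polynomial of Lemma 3.1 in the variable $x_j$. ∎

**Remark 6.2.** On the model mesh, it suffices to project on $E_{c-1}\cup E_c$ and keep $\eta_c=1-\alpha$. The matrix then has the same block pattern as in [1]. Lemma 4.2 applies with $\Lambda_0=2\Lambda_1=4a(p+1)^2/h$ and $X=1$, and gives
$$\|L\|\le22\,a(p+1)^2/h .$$
With extrapolation, the same weight gives the order $(7+4\sqrt3)^p\,a/h$.

### 6.2 Accuracy

The corrected scheme has the convergence order that is standard for upwind DG methods on general meshes [24]. The same proof covers the original two-dimensional scheme.

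**Theorem 6.3.** *Fix $p$. Consider either the scheme of Theorem 6.1 with fixed $\rho$, or the DoD scheme in setting (II) with $\eta_E=\eta_\lambda(s_E)$ and fixed $\lambda\in(0,1]$. Let $u$ be smooth on $[0,t_{\rm end}]\times\mathbb R^d$ and satisfy the equation in $\Omega$ and $Bu=0$ on $\partial\Omega$. Use an RK method of linear order $r$ satisfying (2.2), with $\Delta t\|L\|\le c_R$, and let $u^0$ be the $L^2$ projection of $u(0)$. Then*
$$\|u^k-u(k\Delta t)\|\le C\big(h^{p+1/2}+\Delta t^r\big)\qquad\text{for }k\Delta t\le t_{\rm end},$$
*where $C$ is independent of $h$, $\Delta t$, and the position of the cuts.*

The proof is in Appendix A.4.

## 7 Summary and conclusions

The time step of the DoD stabilization is set by two competing terms: the part $1-\eta$ of the small cell that remains unstabilized, and the extrapolation constant $\kappa_p$. In one dimension they determine the operator norm up to an absolute factor. Balancing them gives $\lambda\sim(\log p/(2p))^2$ and a time step of order $h\log^2p/(ap^4)$. This order is best possible in one and in two dimensions. A patch projection restores the background order $h/(ap^2)$ and extends the method to systems, general domains, and adjacent small cells.

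The results concern constant coefficients and, in higher dimensions, exact integration. The lower bounds on the norm restrict the time step for norm stability of a fixed RK method. A criterion based only on eigenvalues may allow larger steps, at the price of transient growth. For acoustics, the corrected scheme differs from that of [7], which we do not analyze. We have not tested the correction numerically.

## A Postponed proofs

### A.1 Proof of Lemma 2.1

We use a Landau-type inequality for semibounded operators; see [19] for its sharp form. Let $Z=\Delta tL\ne0$. For $t>0$, semiboundedness gives $\|(I-tZ)y\|\ge\|y\|$. With $y=u+tZu$, this yields $t\|Zu\|\le2\|u\|+t^2\|Z^2u\|$. Optimizing in $t$, we get
$$\|Zu\|^2\le8\|u\|\,\|Z^2u\|.$$

Choose a unit vector $u$ with $\|Zu\|=\|Z\|$, and apply the inequality to $u,Zu,Z^2u,\dots$. By induction, $\|Z^{j+1}u\|\ge8^{-j}\|Z\|\,\|Z^ju\|$. If $R(z)=\sum_{j\le k}R_jz^j$ with $R_k\ne0$, then
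$$\|R(Z)\|\ge|R_k|\,8^{-k(k-1)/2}\|Z\|^k-\sum_{j<k}|R_j|\,\|Z\|^j .$$
The right-hand side tends to infinity with $\|Z\|$. ∎

### A.2 The asymptotic formula in Lemma 3.1

We pass from matrices to integral operators, as is done for Markov inequalities in [22]. Let $W$ have the entries $c_jc_k$ for $k<j$ and zero otherwise, and let $\Sigma=\operatorname{diag}((-1)^k)$. By (3.1),
$$G=W^T+\Sigma W\Sigma+\operatorname{diag}(c_k^2),$$
and the last term has norm $O(p)$.

Divide $(0,1)$ into consecutive intervals $I_k$ of lengths $c_k^2/(p+1)^2$. Identify the $k$th unit vector with the normalized indicator function of $I_k$. Then $(p+1)^{-2}W$ becomes the integral operator whose kernel is the indicator function of $\bigcup_{k<j}I_j\times I_k$. It converges in Hilbert-Schmidt norm to the Volterra operator $Vf(x)=\int_0^xf$, which has the classical norm $2/\pi$.

The matrix $\Sigma$ becomes multiplication by $(-1)^k$ on $I_k$. The primitive of this function is bounded by $\max_k|I_k|\to0$, so $\Sigma\to0$ in the weak operator topology. Since $V$ is compact, $\|V\Sigma V\|\to0$.

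Put $Y=V^*$ and $Z=\Sigma V\Sigma$. Then $\|Y^*Z\|\to0$ and $\|ZY^*\|\to0$. Therefore
$$\|Y+Z\|^2=\|Y^*Y+Z^*Z\|+o(1)=\left\|\begin{pmatrix}YY^*&YZ^*\\ZY^*&ZZ^*\end{pmatrix}\right\|+o(1)=\|V\|^2+o(1),$$
which proves $N_p/(p+1)^2\to2/\pi$. ∎

### A.3 Proof of Lemma 3.3

As in [15], we start from Laplace's formula
$$P_k(\cosh\theta)=\frac1\pi\int_0^\pi(\cosh\theta+\sinh\theta\cos\varphi)^k\,d\varphi .$$
For $0\le\theta\le2$ and $0\le\varphi\le\pi$,
$$e^{\theta(1-\varphi^2/2)}\le e^{\theta\cos\varphi}\le\cosh\theta+\sinh\theta\cos\varphi=e^\theta\Big(1-(1-e^{-2\theta})\sin^2\frac\varphi2\Big)\le e^{\theta(1-\varphi^2/30)} .$$
The second inequality is convexity of the exponential. The last uses $1-e^{-2\theta}\ge\theta/3$ and $\sin(\varphi/2)\ge\varphi/\pi$. Since $\int_0^\pi e^{-t\varphi^2}d\varphi\asymp(1+t)^{-1/2}$, the first claim follows.

Put $g_k=(k+1)/(1+(k+1)\theta)$. Then $\kappa_p(\alpha)\asymp\sum_{k\le p}g_ke^{2k\theta}$. The sequence $g_k$ increases, and $g_k\ge g_p/2$ for $k\ge p/2$. These indices carry at least half of $\sum_{k\le p}e^{2k\theta}$. Using $1-e^{-2t}\asymp t/(1+t)$, we conclude
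$$\kappa_p(\alpha)\asymp g_p\,e^{2p\theta}\,\frac{1-e^{-2(p+1)\theta}}{1-e^{-2\theta}}\asymp g_p^2\,e^{2p\theta}.$$
Finally, $g_p\asymp(p+1)/(1+p\theta)$ because $\theta\le2$. ∎

### A.4 Proof of Theorem 6.3

For both schemes, (H1)–(H3) hold with $\Lambda_0,\Lambda_1\le C/h$ and $X\le C$. The reconstruction reproduces polynomials and satisfies $\|\hat v\|_{K_E}\le C\|v\|_{K_E}$, where $K_E\subset3Q$. There are $O(h^{1-d})$ cut cells, and every cell has perimeter $O(h^{d-1})$.

*Step 1: approximation.* Let $w$ be smooth on $\mathbb R^d$ with $Bw=0$ on $\partial\Omega$. On $E=Q\cap\Omega$, let $w_I$ be the $L^2(Q)$ projection of $w$ onto $(\mathcal P^p)^m$. Put $\epsilon=w_I-w$ and $\hat\epsilon=\hat w_I-w$. For $f\in\{\epsilon,\hat\epsilon\}$,
$$\|f\|_E+h\|Af\|_E+\Big(h\int_{\partial E}\sigma|f|^2\Big)^{1/2}\le Ch^{p+1+d/2}. \tag{A.1}$$
For $\epsilon$, this follows from $|\epsilon|+h|\nabla\epsilon|\le Ch^{p+1}$ on $Q$. For $\hat\epsilon$ on a stabilized cell, let $q$ be the Taylor polynomial of $w$ at the center of $Q$. Then
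$$\|\hat w_I-q\|_{K_E}\le C\|w_I-q\|_{K_E}\le Ch^{p+1+d/2}.$$
Apply (H2) to $\hat w_I-q$, and estimate $q-w$ pointwise.

*Step 2: residual.* If we insert $w$ for both $u$ and $\hat u$ in (4.2), the boundary terms cancel and only $(Aw,v)_E$ remains. Hence
$$b(w_I,v)-(Aw,v)=\sum_E\mathcal R_E(v),$$
where $\mathcal R_E$ is (4.2) with $(\epsilon,\hat\epsilon)$ in place of $(u,\hat u)$.

On a cut cell, (A.1), (H1), and (H2) give
$$|\mathcal R_E(v)|\le Ch^{p+d/2}\big(\|v\|_E+\eta_E^{1/2}\|\hat v\|_{K_E}\big).$$
By Cauchy-Schwarz and (H3), the cut cells together contribute at most $Ch^{p+1/2}\|v\|$.

On an uncut cell, $(\epsilon,Av)_E=0$. Integration by parts gives
$$\mathcal R_E(v)=\frac12\int_{\partial E}\big(A_n(\epsilon+\bar\epsilon^{\rm ex})+|A_n|(\epsilon-\bar\epsilon^{\rm ex})\big)\cdot v .$$
A face shared with a cut cell contributes at most $Ch^{p+d/2}\|v\|_E$. There are $O(h^{1-d})$ such faces, so their total is at most $Ch^{p+1/2}\|v\|$.

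On a face $F$ between two uncut cells, the flux in this formula changes sign when the cells are exchanged, and $[v]=[\bar v]$. The face thus contributes at most $Ch^{p+1}\int_F(|A_n|[\bar v]\cdot[\bar v])^{1/2}$. These faces have total area $O(1/h)$. Using (2.1) and Lemma 4.1, we obtain
$$|b(w_I,v)-(Aw,v)|\le Ch^{p+1/2}\big(\|v\|^2+b(v,v)\big)^{1/2}. \tag{A.2}$$

*Step 3: time stepping.* We use the standard device of a stationary projection; compare [25]. Let $\Pi$ be the $L^2$ projection onto $\mathcal V_h^p$, and put
$$Tw=(I-L)^{-1}\Pi(w+Aw).$$
Then $\|Tw\|\le\|w+Aw\|$ by semiboundedness. The difference $\xi=Tw-w_I$ satisfies
$$\|\xi\|^2+b(\xi,\xi)=-(\epsilon,\xi)-b(w_I,\xi)+(Aw,\xi).$$
By (A.1) and (A.2), $\|Tw-w\|\le Ch^{p+1/2}$.

This estimate applies to each time derivative $u^{(j)}=\partial_t^ju(t)$. Since $Au^{(j)}=-u^{(j+1)}$,
$$LTu^{(j)}-Tu^{(j+1)}=(T-\Pi)\big(u^{(j)}-u^{(j+1)}\big)=O(h^{p+1/2}).$$
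As $\Delta t\|L\|\le c_R$, induction gives $(\Delta tL)^jTu(t)=\Delta t^j\,Tu^{(j)}+O(\Delta t\,h^{p+1/2})$ for $j\le\deg R$. With $R(z)=e^z+O(z^{r+1})$ and Taylor's theorem,
$$R(\Delta tL)\,Tu(t)=Tu(t+\Delta t)+O\big(\Delta t\,(h^{p+1/2}+\Delta t^r)\big).$$
By (2.2), these local errors add up without amplification. Since $\|u^0-Tu(0)\|$ and $\|Tu(t)-u(t)\|$ are both $O(h^{p+1/2})$, the theorem follows. ∎
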